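\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\SA}{S(\mathcal{A},\tau)}
\newcommand{\SB}{S(\mathcal{B},\nu)}
\newcommand{\LA}{L^{w,1}(\mathcal{A})}
\newcommand{\LB}{L^{w,1}(\mathcal{B})}
\newcommand{\paf}{\mathcal{P}(\mathcal{A})_f}
\newcommand{\id}{\mathbf{1}}
\newcommand{\lw}[1]{\Vert #1\Vert_{w,1}}

\begin{document}

\title[Isometries between non-commutative Lorentz spaces]{Comparable partial isometries and isometries between non-commutative Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of de Jager and Conradie's characterization of the surjective isometries between Lorentz spaces $L^{w,1}$ over arbitrary semi-finite von Neumann algebras. By examining the complex line through two comparable partial isometries, we show that such an isometry is a constant multiple of an isometry for the operator norm. The representation then follows from Kadison's theorem and is valid on the whole space.
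\end{abstract}

\maketitle

\section{Introduction}

A surjective linear isometry preserves the extreme points of the unit ball, and it preserves equality in the triangle inequality. In a Lorentz space $L^{w,1}$ the extreme points are multiples of partial isometries, and two partial isometries give equality exactly when one extends the other. The purpose of this note is to show that these two facts suffice to recover the operator norm, and hence the form of the isometry.

Isometries of Lorentz function spaces were described by means of extreme points in \cite{CT} and \cite{CDT}. Chilin, Medzhitov and Sukochev treated von Neumann algebras with a finite trace \cite[Theorem 5.1]{CMS}, and de Jager and Conradie treated arbitrary semi-finite algebras \cite[Theorem 3.7]{dJC}. It is this last theorem that we prove; the separate results of \cite{dJC} on $L^1+L^\infty$ and $L^1\cap L^\infty$ are not considered here. The proof in \cite{dJC} adapts a series of lemmas from \cite{CMS} to make the isometry positive on each finite corner and deduces that it preserves disjointness of projections. It then applies the structure theorem \cite[Theorem 5.3]{dJC0}, and finally shows that the positive operator supplied by that theorem is a scalar. Results for much more general symmetric spaces have since been obtained by Huang and Sukochev \cite{HS}, using hermitian operators, and in \cite{FGHS}. They require the algebras to be non-atomic, or atomic with atoms of equal trace, and so do not contain the theorem.

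Section \ref{S2} contains the background material. Its lemmas are essentially known, but we include short proofs, so that only Kadison's theorems \cite{Ka} and standard facts about operator algebras and measurable operators are assumed. The new argument is in Section \ref{S3}. An isometry multiplies the operator norm of each partial isometry of finite trace by some factor. We observe that the ratio of the factors belonging to two comparable partial isometries is the only isolated point of a certain subset of the plane, and that this point is $1$. It follows that all the factors are equal. Positivity, disjointness and the structure theorem of \cite{dJC0} play no part.

Several ideas are borrowed. Equality in the triangle inequality is exploited in \cite{CT,CDT,CMS}, and Lemma \ref{L order} is a variant of the support comparison in \cite[\S5]{CMS}. Averaging extreme points in order to apply Kadison's theorem is the method used for $L^1+L^\infty$ in \cite[\S4]{dJC}. A reduction to the $C^*$-algebra of $\tau$-compact operators occurs, for hermitian operators, in \cite{HS}. Wang and Luo \cite{WL} also work with multiples of partial isometries in their study of weak $L^p$-spaces; they control the operator norm along circles $a+e^{i\theta}b$ by comparing second and fourth moments.

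\section{Preliminaries}\label{S2}

All spaces are complex and all isometries are linear.

\subsection{Weight functions}
As in \cite{dJC}, we fix a strictly decreasing function $w:(0,\infty)\to(0,\infty)$ with $w(0+)=\infty$, $w(\infty)=0$, $\int_0^1w=1$ and $\int_0^\infty w=\infty$. Then $\psi(t):=\int_0^tw$ is an increasing homeomorphism of $[0,\infty]$ onto itself.

\subsection{The non-commutative setting}
Let $\A$ and $\B$ be non-zero von Neumann algebras with faithful normal semi-finite traces $\tau$ and $\nu$. Notation introduced for $\A$ will also be used for $\B$. We write $\paf$ for the projections of finite trace and $\V(\A)$ for the \emph{non-zero} partial isometries $v\in\A$ with $|v|=v^*v\in\paf$. The operator norm is $\|\cdot\|_\infty$, and $\|x\|_2=\tau(x^*x)^{1/2}$.

For $x$ in the $*$-algebra $\SA$ of $\tau$-measurable operators, put
\[
d_x(s)=\tau\bigl(e^{|x|}(s,\infty)\bigr)\quad(s\ge0),\qquad
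\mu_x(t)=\inf\{s\ge 0:d_x(s)\le t\}\quad(t>0).
\]
We use the following facts from \cite{FK}. The functions $d_x$ and $\mu_x$ are decreasing and right-continuous, and they do not change when $x$ is replaced by $x^*$ or by $ux$ with $u\in\A$ unitary. We have $\|x\|_2^2=\int_0^\infty\mu_x^2$, and $\mu_{f(|x|)}=f\circ\mu_x$ for continuous increasing $f$ with $f(0)=0$. Moreover,
\begin{equation}\label{e sub}
\int_0^t\mu_{x+y}\le\int_0^t\mu_x+\int_0^t\mu_y\qquad(t>0).
\end{equation}
In the measure topology $\SA$ is a complete metrizable topological $*$-algebra in which $\A$ is dense, and $x_n\to0$ if and only if $d_{x_n}(s)\to0$ for every $s>0$.

The Lorentz space $\LA$ is the Banach space (see \cite{DP}) of all $x\in\SA$ for which
\begin{equation}\label{e norm}
\lw{x}:=\int_0^\infty\mu_x(t)w(t)\,dt=\int_0^\infty\psi(d_x(s))\,ds
\end{equation}
is finite. The integrals agree by Tonelli's theorem, since $\mu_x(t)>s$ exactly when $t<d_x(s)$. As $s\psi(d_x(s))\le\lw{x}$, norm convergence implies convergence in measure. The ideal $\F(\tau)=\{x\in\A:d_x(0)<\infty\}$ is dense in $\LA$: it contains $x_n=xe^{|x|}(1/n,n]$ for $x\in\LA$, and $\lw{x-x_n}\to0$ by \eqref{e norm} and dominated convergence.

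\subsection{Jordan homomorphisms}
A \emph{Jordan $*$-isomorphism} is a linear bijection that preserves adjoints and the product $xy+yx$. We need two results of Kadison \cite[Theorems 7 and 10]{Ka}.

\begin{thm}\label{T Kadison}
\begin{itemize}
\item[1)] Every surjective isometry between unital $C^*$-algebras has the form $x\mapsto u\Phi(x)$, with $u$ unitary and $\Phi$ a Jordan $*$-isomorphism.
\item[2)] If $\Phi$ is a Jordan $*$-isomorphism between von Neumann algebras, there is a central projection $z$ such that $z\Phi$ is multiplicative and $(\id-z)\Phi$ is anti-multiplicative.
\end{itemize}
\end{thm}

In particular, surjective isometries between von Neumann algebras preserve the triple product $\{a,b,c\}=ab^*c+cb^*a$. The next lemma is a special case of the non-unital form of Kadison's theorem, due to Paterson and Sinclair \cite{PS}. The description of multipliers in its proof goes back to \cite{BC}.

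\begin{lem}\label{L ideal}
Suppose $T:\F(\tau)\to\F(\nu)$ is a surjective isometry for $\|\cdot\|_\infty$. Then $T(x)=u\Phi(x)$ for all $x\in\F(\tau)$, where $u\in\B$ is unitary and $\Phi:\A\to\B$ is a Jordan $*$-isomorphism.
\end{lem}

\begin{proof}
Extend $T$ to an isometry between the norm closures $I$ of $\F(\tau)$ and $J$ of $\F(\nu)$. Since $I$ is a weakly dense ideal of $\A$, its multiplier algebra $M(I)=\{m\in I^{**}:mI+Im\subseteq I\}$ is canonically isomorphic to $\A$ \cite[Proposition 3.12.3]{Pe}. Likewise $M(J)=\B$.

An element $m\in I^{**}$ is a multiplier if and only if $\{m,I,I\}\subseteq I$. Indeed, if this inclusion holds and $h\in I^+$, then $I$ contains
\[
k=mh+hm=\{m,h^{1/2},h^{1/2}\},\quad mh^2+h^2m=\{m,h,h\},\quad mh^2-h^2m=kh-hk.
\]
So it contains $mh^2$ and $h^2m$, and the elements $h^2$ span $I$. The other implication is clear. The surjective isometry $T^{**}:I^{**}\to J^{**}$ preserves triple products and maps $I$ onto $J$, so it maps $\A$ onto $\B$. Apply Theorem \ref{T Kadison}\,1) to this restriction.
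\end{proof}

The following lemma gives the converse part of the characterization and also the passage to unbounded operators.

\begin{lem}\label{L Jordan}
Suppose $\alpha>0$ and $\Phi:\A\to\B$ is a Jordan $*$-isomorphism with
\begin{equation}\label{e trace}
\alpha\,\psi(\nu(\Phi(p)))=\psi(\tau(p))\qquad(p\in\paf).
\end{equation}
Then $\Phi$ extends to a Jordan $*$-isomorphism $\tilde\Phi:\SA\to\SB$, and $\alpha\tilde\Phi$ maps $\LA$ isometrically onto $\LB$.
\end{lem}

\begin{proof}
Being an order isomorphism, $\Phi$ is normal. Hence \eqref{e trace} holds for all projections, and $\Phi$ carries the spectral projections of a positive element to those of its image. Therefore
\begin{equation}\label{e dist}
\alpha\,\psi(d_{\Phi(x)}(s))=\psi(d_x(s))\qquad(s\ge0)
\end{equation}
for $x\in\A^+$. For arbitrary $x\in\A$, and $z$ as in Theorem \ref{T Kadison}\,2), we have
\[
|z\Phi(x)|=z\Phi(|x|),\qquad |(\id-z)\Phi(x)^*|=(\id-z)\Phi(|x|).
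\]
Adding distribution functions gives $d_{\Phi(x)}=d_{\Phi(|x|)}$. So \eqref{e dist} holds for all $x\in\A$.

By \eqref{e dist}, $\Phi$ and $\Phi^{-1}$ are continuous in measure. They therefore extend to mutually inverse continuous linear maps between the completions $\SA$ and $\SB$, and the extension $\tilde\Phi$ is a Jordan $*$-isomorphism by continuity. By \eqref{e dist} and \eqref{e norm}, $\alpha\Phi$ maps $\F(\tau)$ onto $\F(\nu)$ and preserves $\lw{\cdot}$. It thus extends to an isometry of $\LA$ onto $\LB$. This isometry agrees with $\alpha\tilde\Phi$, because norm convergence implies convergence in measure.
\end{proof}

\begin{rem}\label{R unique}
Any Jordan $*$-isomorphism $\SA\to\SB$ is unital, and it is an order isomorphism because the positive elements are the squares of the self-adjoint ones. Hence it maps $\A$ onto $\B$. It is determined by its restriction to $\A$, since $x=\sup_n\min(x,n)$ for $x\ge0$.
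\end{rem}

\subsection{Extreme points}
The next two results are the non-commutative forms of results in \cite{CT,CDT}; compare \cite[Theorem 4.1]{CMS} and \cite[Proposition 3.2]{dJC}.

\begin{lem}\label{L triangle}
For $x,y\in\LA$, we have $\lw{x+y}=\lw{x}+\lw{y}$ if and only if $\mu_{x+y}=\mu_x+\mu_y$.
\end{lem}

\begin{proof}
Let $m$ be the Stieltjes measure on $(0,\infty)$ with $m(t,\infty)=w(t+)$. It charges every open interval, since $w$ is strictly decreasing. By Tonelli's theorem,
\[
\lw{x}+\lw{y}-\lw{x+y}=\int g\,dm,\qquad g(t):=\int_0^t(\mu_x+\mu_y-\mu_{x+y}).
\]
The function $g$ is continuous, and it is non-negative by \eqref{e sub}. So the left side vanishes if and only if $g=0$.
\end{proof}

\begin{prop}\label{P extreme}
The extreme points of the unit ball of $\LA$ are the operators $v/\lw{v}$ with $v\in\V(\A)$.
\end{prop}

\begin{proof}
Let $x=v|x|$ be the polar decomposition of an extreme point, and take $0<s<\|x\|_\infty\le\infty$. Then $x$ is the sum of the non-zero operators $y=v\min(|x|,s)$ and $y'=v(|x|-s)_+$, and $\mu_y+\mu_{y'}=\mu_x$. Thus $\lw{y}+\lw{y'}=1$, and extremality gives $y=cx$ with $0<c<1$. So $\min(|x|,s)=c|x|$, which confines the spectrum of $|x|$ to $\{0,s/c\}$. Hence $x=(s/c)v$, and $\tau(|v|)<\infty$ because $\lw{v}=\psi(\tau(|v|))$ is finite.

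Conversely, let $v\in\V(\A)$ and $2v=y+y'$ with $\lw{y}=\lw{y'}=\lw{v}$. By Lemma \ref{L triangle}, $\mu_y+\mu_{y'}=2\mu_v=2\chi_{(0,\tau(|v|))}$. Both summands are non-negative and decreasing, so both are multiples of $\mu_v$. As the norms are equal, $\mu_y=\mu_{y'}=\mu_v$. Therefore $\|y\|_2=\|y'\|_2=\|v\|_2$, and the parallelogram law gives $y=y'$.
\end{proof}

\section{Surjective isometries between Lorentz spaces}\label{S3}

In this section we first describe the order on partial isometries in terms of the Lorentz norm. We use this to show that a surjective isometry rescales all the elements of $\V(\A)$ by the same factor, and the characterization then follows from the results of Section \ref{S2}.

For $a,b\in\V(\A)$, write $a\preceq b$ if $a=b|a|$, and call $a$ and $b$ \emph{comparable} if $a\preceq b$ or $b\preceq a$. On projections this is the usual order. If $a\preceq b$, then $|a|=|a||b||a|$, so $|a|\le|b|$. In that case $b-\lambda a=b(|b|-\lambda|a|)$, and hence
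\begin{equation}\label{e line}
|b-\lambda a|=(|b|-|a|)+|1-\lambda|\,|a|\qquad(\lambda\in\mathbb C).
\end{equation}
If also $a\ne b$, then $|b|-|a|$ and $|a|$ are orthogonal non-zero projections.

\begin{lem}\label{L order}
Suppose $a,b\in\V(\A)$ and $\beta,\gamma>0$. Then $a$ and $b$ are comparable if and only if $\lw{\beta a+\gamma b}=\beta\lw{a}+\gamma\lw{b}$.
\end{lem}

\begin{proof}
By Lemma \ref{L triangle}, the norm identity is equivalent to $\mu_{\beta a+\gamma b}=\beta\mu_a+\gamma\mu_b$. If $a\preceq b$, then \eqref{e line} gives $|\beta a+\gamma b|=\beta|a|+\gamma|b|$ with $|a|\le|b|$, so this equation holds. Conversely, suppose that it holds and that, say, $\tau(|a|)\le\tau(|b|)$. Squaring and integrating it gives $\operatorname{Re}\tau(a^*b)=\int_0^\infty\mu_a\mu_b=\tau(|a|)$. Hence
\[
\bigl\|a-b|a|\bigr\|_2^2=\tau(|a|)-2\operatorname{Re}\tau(a^*b)+\tau(|a||b||a|)\le0,
\]
and so $a\preceq b$.
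\end{proof}

Now let $U:\LA\to\LB$ be a surjective isometry. By Proposition \ref{P extreme}, $U$ maps the set of scalar multiples of elements of $\V(\A)$ onto the corresponding set for $\B$. In particular, for $v\in\V(\A)$ we can write
\[
U(v)=\alpha(v)\,\hat v,\qquad\text{where }\alpha(v)=\|U(v)\|_\infty>0\text{ and }\hat v\in\V(\B).
\]
The following lemma is the key step.

\begin{lem}\label{L key}
If $a,b\in\V(\A)$ are comparable, then $\alpha(a)=\alpha(b)$.
\end{lem}

\begin{proof}
We may assume that $a\preceq b$ and $a\ne b$. Put
\[
Z(b,a)=\{\lambda\in\mathbb C\setminus\{0\}: b-\lambda a\text{ is a multiple of an element of }\V(\A)\}.
\]
By \eqref{e line},
\[
Z(b,a)=\{1\}\cup\{\lambda\ne0:|1-\lambda|=1\},
\]
and $Z(a,b)$ is the image of this set under $\lambda\mapsto1/\lambda$. Thus, for two distinct comparable partial isometries taken in either order, \emph{the only isolated point of $Z$ is $1$}.

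By Lemma \ref{L order}, applied first in $\A$ and then in $\B$, $\hat a$ and $\hat b$ are comparable. They are distinct, since $a$ and $b$ are linearly independent by \eqref{e line}. Put $r=\alpha(a)/\alpha(b)$. Then
\[
U(b-\lambda a)=\alpha(b)\,(\hat b-r\lambda\hat a),
\]
so $Z(\hat b,\hat a)=rZ(b,a)$. Comparing isolated points gives $r=1$.
\end{proof}

\begin{prop}\label{P constant}
There is an $\alpha>0$ such that $\alpha^{-1}U$ maps $\F(\tau)$ onto $\F(\nu)$ and preserves the operator norm.
\end{prop}

\begin{proof}
Any two projections $p,q\in\V(\A)$ lie below $p\vee q\in\V(\A)$. So by Lemma \ref{L key}, $\alpha(\cdot)$ takes a single value $\alpha$ on such projections. Let $v\in\V(\A)$ and $e=|v|\vee|v^*|\in\paf$. Since $e\A e$ is a finite von Neumann algebra, $v$ extends to a unitary $u$ of $e\A e$. Thus $v\preceq u$ and $\alpha(v)=\alpha(u)$. If $u$ is a scalar multiple of $e$, then $\alpha(u)=\alpha(e)=\alpha$. Otherwise $u$ has a spectral projection $q\in e\A e$ different from $0$ and $e$, and
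\[
u\ \succeq\ uq\ \preceq\ uq+(e-q)\ \succeq\ e-q
\]
in $\V(\A)$, so that $\alpha(u)=\alpha(e-q)=\alpha$.

Hence $\alpha(v)=\alpha$ for all $v\in\V(\A)$, and $\alpha^{-1}U$ maps $\V(\A)$ onto $\V(\B)$. It remains to note that the convex hull of $\V(\A)$ is the $\|\cdot\|_\infty$-unit ball of $\F(\tau)$, and likewise for $\B$. Indeed, a non-zero $x=v|x|$ in this ball is the average of $vh$ and $vh^*$, where $h=|x|+i(\id-|x|^2)^{1/2}$. As $h$ is unitary, both of these belong to $\V(\A)$.
\end{proof}

We can now prove the theorem of de Jager and Conradie.

\begin{thm}\label{T main}
Let $(\A,\tau)$ and $(\B,\nu)$ be semi-finite von Neumann algebras, and let $w$ be a strictly decreasing weight function as in Section \ref{S2}.
\begin{itemize}
\item[1)] The surjective isometries $U:\LA\to\LB$ are precisely the maps
\[
U(x)=\alpha u\Phi(x)\qquad(x\in\LA),
\]
where $\alpha>0$, $u\in\B$ is unitary, and $\Phi:\SA\to\SB$ is a Jordan $*$-isomorphism such that
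\begin{equation}\label{e main}
\psi(\nu(\Phi(p)))=\alpha^{-1}\psi(\tau(p))\qquad(p\in\paf).
\end{equation}
\item[2)] Given $\alpha>0$, a unitary $u\in\B$ and a Jordan $*$-isomorphism $\Phi:\A\to\B$ satisfying \eqref{e main}, the map $x\mapsto\alpha u\Phi(x)$ on $\A\cap\LA$ extends to an isometry of $\LA$ onto $\LB$.
\end{itemize}
\end{thm}

\begin{proof}
Multiplication by a unitary is a surjective isometry of $\LB$, so 2) follows from Lemma \ref{L Jordan}. If $\Phi$ is as in 1), then by Remark \ref{R unique} it restricts to a Jordan $*$-isomorphism of $\A$ onto $\B$, and it coincides with the extension of this restriction given by Lemma \ref{L Jordan}. Thus every map listed in 1) is a surjective isometry.

Conversely, let $U$ be a surjective isometry. By Proposition \ref{P constant} and Lemma \ref{L ideal}, there are $\alpha>0$, a unitary $u\in\B$ and a Jordan $*$-isomorphism $\Phi:\A\to\B$ such that $U=\alpha u\Phi$ on $\F(\tau)$. For $p\in\paf$, the equality $\lw{U(p)}=\lw{p}$ is exactly \eqref{e main}. By Lemma \ref{L Jordan}, $\alpha u\tilde\Phi$ is an isometry on $\LA$. It agrees with $U$ on the dense subspace $\F(\tau)$, and therefore on all of $\LA$.
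\end{proof}

\begin{rem}
Complex scalars are essential in Lemma \ref{L key}. Take $\A=\mathbb C^2$ with the counting trace, and $\psi(t)=\sqrt t$. The unit ball of the self-adjoint part of $\LA$ is a regular octagon, so rotation through $\pi/4$ is a real-linear isometry of that part. It sends the comparable projections $(1,0)$ and $(1,1)$ to elements with operator norms $1/\sqrt2$ and $\sqrt2$.
\end{rem}

\end{document}
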